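# Generalised fractional evolution equations of Caputo type: the logarithmic threshold for well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study evolution equations with a Caputo type derivative whose Lévy kernel depends on time. Hernández-Hernández, Kolokoltsov and Toniazzi proved well-posedness and a stochastic representation for kernels that are continuously differentiable in time. We give a necessary and sufficient condition for well-posedness, and we locate the modulus of continuity at which it fails. For kernels $c(t,r)r^{-1-\beta(t)}$ the problem is well posed if $\beta$ and $c$ have modulus $\delta/\log(1/h)$ with $\delta$ small. No Dini condition is needed. With a large constant in place of $\delta$ this is false, for $\beta$ and for $c$ separately. In particular, there is a continuous variable order for which smooth approximations give solutions with different limits and the martingale problem has more than one solution.

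## 1. Introduction

The aim of this paper is to determine how regular in time a kernel $\nu$ must be for the following equations to be well posed:
$$D^{(\nu)}_{a+*}u=Au+g(t,x)\ \text{ on }(a,b]\times\mathbb R^d,\qquad u(a,\cdot)=\phi,\tag{1.1}$$
and
$$D^{(\nu)}_{a+*}u=Au+f(t,x,u)\ \text{ on }(a,b]\times\mathbb R^d,\qquad u(a,\cdot)=\phi.\tag{1.2}$$
Here $A$ generates a Feller semigroup in the variable $x$, and $D^{(\nu)}_{a+*}$ is the generalised Caputo operator of Kolokoltsov [12], acting in $t$. The basic example is the Caputo derivative of variable order $\beta(t)\in(0,1)$.

For kernels independent of $t$ the theory is well developed; see Kochubei [11] and Chen [7]. Time-dependent kernels were treated by Hernández-Hernández, Kolokoltsov and Toniazzi [9]. Their main result [9, Theorem 4.20] gives well-posedness of (1.1) and the representation
$$u(t,x)=\mathbf E\Big[\phi\big(Y^x_{\tau(t)}\big)+\int_0^{\tau(t)}g(X^t_s,Y^x_s)\,ds\Big].\tag{1.3}$$
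The processes $X^t$ and $Y^x$ are independent and are generated by $-D^{(\nu)}_{a+*}$ and $A$, and $\tau(t)$ is the time at which $X^t$ reaches $a$. The theorem requires $\nu$ to be $C^1$ in $t$ and $\phi\in Dom(A)$. For general $g$ it also requires transition densities. Zheng's analytic treatment of Abel equations with variable exponent [18] likewise assumes a $C^1$ exponent.

Weaker hypotheses have been used for the martingale problem of two-sided stable-like operators. Bass [2] proved uniqueness for a Dini continuous order, and Tang [17] and Jin [10] treated more general kernels under conditions of Dini type. Luo and Wang [13] allow an order with modulus $o(1/\log(1/h))$ in their regularity estimates, but they assume well-posedness. Bass and Tang [4] ask whether uniform continuity of the coefficient suffices when the order is constant. An example of non-uniqueness for jump processes of another kind appears in [1], and [3] surveys the subject.

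The natural hope is that continuity in $t$ is enough for (1.1). We show that it is not, and we identify the correct modulus.

1. For kernels that are merely continuous in $t$, problem (1.1) is well posed for every $A$ if and only if a homogeneous Abel equation has no non-zero solution among finite measures. In that case (1.3) holds for all bounded Borel $\phi$ and $g$, without transition densities (Theorem 4.3).
2. This condition holds for a Lipschitz class of kernels containing those of [9]. It also holds for $c(t,r)r^{-1-\beta(t)}$ when the modulus of continuity of $\beta$ and $c$ is at most $\delta/\log(1/h)$, for a small $\delta>0$ (Theorem 3.3). This class contains all Dini coefficients and many that are not Dini.
3. The condition fails for a variable order with modulus at most $500/\log(1/h)$. For this order the process $X^t$ is not unique, and (1.3) takes different values for different choices of it (Theorem 4.4). The condition also fails for a constant order and a coefficient $c$ with modulus $O(1/\log(1/h))$ (Proposition 4.5).

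Thus $o(1/\log(1/h))$ is sufficient and $O(1/\log(1/h))$ is not. We do not determine the critical constant. Our operators are one-sided, so the comparison with [2, 10, 17] concerns the hypotheses only.

Freezing the coefficients is a standard device [2, 10, 17]. Without a Dini condition the usual bound for the resulting error is not summable. We group the scales into blocks $[\epsilon,\sqrt\epsilon]$ and measure the error by its logarithmic modulus of continuity. Within a block we use Cotlar's argument for truncated singular integrals. The idea of proving non-uniqueness through two smooth approximations comes from the work of Nadirashvili [14] and Safonov [15] on diffusions. The way a boundary condition survives infinitely many scales is analogous to the construction of Bramson and Kalikow [5]. The product semigroup argument in Section 4.1 is that of [9].

Section 2 fixes the notation and the hypotheses. Section 3 constructs the generalised Riemann–Liouville (RL) integral. Sections 4 and 5 treat (1.1) and (1.2). The longer proofs are in the Appendix.

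## 2. Preliminaries

### 2.1. Notation

Put $T=b-a$. We write $\|f\|$ for the supremum norm, $\operatorname{Lip}f$ for the Lipschitz constant, and $\mu[f]=\int f\,d\mu$. The space of Lipschitz functions on $[a,b]$ is $\mathrm{Lip}$. The subspaces of $\mathrm{Lip}$ and $C[a,b]$ on which $f(a)=0$ are $\mathrm{Lip}_a$ and $C_a$. Functions on $[a,b]$ are extended to the left by the constant $f(a)$. For $\kappa>0$ let
$$\|f\|_\kappa=\sup e^{-\kappa(t-a)}|f|,$$
the supremum being over all variables of $f$, with $t\in[a,b]$. The space $C_\infty$ consists of the continuous functions vanishing at infinity.

### 2.2. Feller processes

A Feller semigroup is a strongly continuous semigroup of positive contractions on $C_\infty$. If the associated process has a cemetery state, all functions vanish there. We use three facts from Ethier and Kurtz [8].

**(F1)** A densely defined operator $G$ satisfying the positive maximum principle is closable. Its closure generates a Feller semigroup if and only if $\lambda-G$ has dense range for some $\lambda>0$ (Chapter 4, Theorem 2.2).

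**(F2)** A dense subspace of the domain of a generator that is invariant under the semigroup is a core (Chapter 1, Proposition 3.3).

**(F3)** Let $G_n,G$ be operators on a common dense subspace of $C[a,b]$, with $G_nf\to Gf$ uniformly for each $f$. Then any sequence of càdlàg solutions of the martingale problems for $G_n$ is tight, and its limit points solve the martingale problem for $G$ (Chapter 4, Lemma 5.1 and Remark 5.2).

### 2.3. Generalised fractional operators of Caputo type

Our standing assumption is the following.

> **(A0)** For each $t\in[a,b]$, $\nu(t,\cdot)$ is a non-zero Borel measure on $(0,\infty)$ with tail $\bar\nu(t,r)=\nu(t,(r,\infty))$. The map $t\mapsto\bar\nu(t,\cdot)$ is continuous from $[a,b]$ to $L^1(0,T)$.

For $f\in\mathrm{Lip}$ we abbreviate $D^{(\nu)}_{a+*}$ to $D$ and define
$$Df(t)=\int_0^\infty\big(f(t)-f(t-r)\big)\nu(t,dr)=\int_0^Tf'(t-r)\,\bar\nu(t,r)\,dr.\tag{2.1}$$
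Then $Df\in C_a$, $D1=0$, and $-D$ satisfies the positive maximum principle. The Caputo derivative of variable order corresponds to
$$\nu(t,dr)=\frac{\beta(t)}{\Gamma(1-\beta(t))}\,r^{-1-\beta(t)}dr,\tag{2.2}$$
which satisfies (A0) for every continuous $\beta:[a,b]\to(0,1)$.

For a pair $\beta(t)$, $c(t,r)$ set
$$d(t,t')=|\beta(t)-\beta(t')|+\sup_r|c(t,r)-c(t',r)|,\qquad [\beta,c]=\limsup_{h\downarrow0}\ \log(1/h)\sup_{|t-t'|\le h}d(t,t').$$
We write $[\beta]=[\beta,1]$. We shall assume one of the following two conditions.

> **(A1)** The map in (A0) is Lipschitz.
>
> **(A2)** For some $r_0>0$ and $\theta\in(0,\frac12]$,
> $$\nu(t,dr)=q(t)\,c(t,r)\,r^{-1-\beta(t)}dr\quad\text{on }0<r\le r_0,$$
> where $q$ is continuous and positive, $\theta\le\beta\le1-\theta$, $\theta\le c\le1/\theta$, and $[\beta,c]<\delta(\theta)$.

The constant $\delta(\theta)>0$ depends only on $\theta$ and is fixed in Section 6.2. The function $c$ need only be measurable in $r$.

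**Remark 2.1.** Hypothesis (H0) of [9] gives a density with $\sup_t\int\min(1,r)(\nu+|\partial_t\nu|)\,dr<\infty$, and (H1a) there makes it non-zero. Together they imply (A0) and (A1). A modulus $\omega$ with $\int_0^1\omega(r)\,dr/r<\infty$ gives $[\beta,c]=0$, because $\omega(h)\log(1/h)\le2\int_h^{\sqrt h}\omega(r)\,dr/r$. So does the non-Dini modulus $1/(\log(1/h)\log\log(1/h))$.

## 3. Generalised RL integral operator

Define
$$\Phi(\kappa)=\min_{t\in[a,b]}\kappa\int_0^Te^{-\kappa r}\bar\nu(t,r)\,dr,\qquad\Lambda=\inf_{t\in[a,b]}\nu(t,(0,\infty)).$$

**Lemma 3.1.** Assume (A0). Then $\Phi(\kappa)>0$, $\Phi(\kappa)\uparrow\Lambda$ as $\kappa\to\infty$, and
$$\|f\|_\kappa\le\Phi(\kappa)^{-1}\|Df\|_\kappa,\qquad f\in\mathrm{Lip}_a.\tag{3.1}$$

**Proof.** The quantity being minimised equals $\int_0^{\kappa T}e^{-z}\bar\nu(t,z/\kappa)\,dz$. It is positive, continuous in $t$, and increases to $\nu(t,(0,\infty))$. The first two claims follow by compactness.

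Let $t$ maximise $e^{-\kappa t}|f(t)|$. We may assume $f(t)>0$. Then $f(t-r)\le e^{-\kappa r}f(t)$ for all $r>0$, and so
$$Df(t)\ge f(t)\int(1-e^{-\kappa r})\,\nu(t,dr)\ge\Phi(\kappa)f(t).\qquad\square$$

The condition that governs well-posedness is the following.

> **(U)** The only finite signed measure $\mu$ on $(a,b]$ with $\int_{(s,b]}\bar\nu(t,t-s)\,\mu(dt)=0$ for almost every $s\in(a,b)$ is $\mu=0$.

By (2.1) and Fubini's theorem, the equation in (U) says exactly that $\mu[Df]=0$ for all $f\in\mathrm{Lip}$.

**Proposition 3.2.** Under (A0) the following are equivalent:

(i) condition (U);

(ii) $D(\mathrm{Lip}_a)$ is dense in $C_a$;

(iii) $(\lambda+D)(\mathrm{Lip})$ is dense in $C[a,b]$ for some $\lambda>0$.

When they hold, the closure $-\bar D$ generates a conservative Feller process $X^t$ that is absorbed at $a$. The inverse of $D:\mathrm{Lip}_a\to C_a$ extends to a bounded operator $I$ on $C_a$, and
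$$Ig(t)=\mathbf E\int_0^{\tau(t)}g(X^t_s)\,ds,\qquad\tau(t)=\inf\{s:X^t_s=a\}.\tag{3.2}$$
If $I$ is extended to bounded Borel functions by (3.2), then
$$\|Ig\|_\kappa\le\Phi(\kappa)^{-1}\|g\|_\kappa,\qquad\mathbf P(\tau(t)>s)\le2^{\,1-s/(2\tau_0)},\quad\text{where }\tau_0=e^T/\Phi(1).\tag{3.3}$$

**Proof.** The Hahn–Banach theorem gives the equivalence of (i) and (ii).

Assume (ii). Then $I$ exists by (3.1), and $(\lambda+D)f=(1+\lambda I)Df$ on $\mathrm{Lip}_a$. For small $\lambda$ the operator $1+\lambda I$ is invertible, so $(\lambda+D)(\mathrm{Lip}_a)$ is dense in $C_a$. Since $(\lambda+D)1=\lambda$, (iii) follows.

Assume (iii). By (F1), $-\bar D$ is a Feller generator. The process is conservative because $D1=0$, and $a$ is absorbing because $\bar Df(a)=0$ for all $f$ in the domain. Inequality (3.1) extends to $Dom(\bar D)\cap C_a$. For $g\in C_a$ the function $u_\lambda=(\lambda+\bar D)^{-1}g$ lies in $C_a$, and $\|\bar Du_\lambda\|\le2\|g\|$. Hence $u_\lambda$ stays bounded as $\lambda\downarrow0$, and $\bar Du_\lambda=g-\lambda u_\lambda\to g$. This proves (ii).

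It also shows that $u_\lambda=I\bar Du_\lambda\to Ig$. Since $u_\lambda(t)=\mathbf E\int_0^\infty e^{-\lambda s}g(X^t_s)\,ds$, we obtain (3.2), first for $g\ge0$ and then by linearity.

For the first bound in (3.3), apply (3.1) along a sequence in $C_a$ increasing to $e^{\kappa(t-a)}1_{(a,b]}(t)$. In particular $\mathbf E\tau(t)\le\tau_0$, so $\mathbf P(\tau(t)>2\tau_0)\le\frac12$ for all $t$. The Markov property gives the second bound. $\square$

We call $I$ the *generalised RL integral*. The next theorem is proved in Sections 6.1 and 6.2.

**Theorem 3.3.** If $\nu$ satisfies (A0) and either (A1) or (A2), then it satisfies (U).

## 4. Generalised fractional evolution equation: Linear case

### 4.1. Well-posedness and stochastic representation

Let $A$ generate a Feller semigroup on $C_\infty(\mathbb R^d)$. Let $\mathcal D$ be the linear span of the products $f(t)\varphi(x)$ with $f\in\mathrm{Lip}$ and $\varphi\in Dom(A)$. On $\mathcal D$ the operator $-D+A$ satisfies the positive maximum principle. We denote its closure in $C_\infty([a,b]\times\mathbb R^d)$ by $\mathcal L$.

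**Definition 4.1.** Let $\phi\in Dom(A)$ and $g\in C_\infty([a,b]\times\mathbb R^d)$ with $g(a,\cdot)=-A\phi$; we call such data *compatible*. A *solution in the domain of the generator* of (1.1) is a function $u\in Dom(\mathcal L)$ with $\mathcal Lu=-g$ and $u(a,\cdot)=\phi$.

**Definition 4.2.** Consider triples $(\phi,g,u)$ of bounded Borel functions on $\mathbb R^d$, $(a,b]\times\mathbb R^d$ and $[a,b]\times\mathbb R^d$. Let $\mathcal S$ be the smallest set of triples that contains those of Definition 4.1 and is closed under bounded pointwise convergence of sequences. If $(\phi,g,u)\in\mathcal S$, then $u$ is a *generalised solution* of (1.1).

Under the hypotheses of [9] these solutions coincide with the ones defined there, since both are given by (1.3). Using convergence everywhere, in place of almost everywhere, is what removes the need for transition densities.

**Theorem 4.3.** Assume (A0). If (U) holds, and in particular under (A1) or (A2), then for every Feller generator $A$:

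(i) for compatible data, (1.1) has a unique solution in the domain of the generator;

(ii) for all bounded Borel $\phi$ and $g$, (1.1) has a unique generalised solution.

In both cases $u$ is given by (1.3), and $\|u\|\le\|\phi\|+\tau_0\|g\|$.

Conversely, if (U) fails, then for $A=0$ there is a smooth $g$ with compact support in $(a,b]\times\mathbb R^d$ for which (1.1) has no solution of either kind.

**Proof.** (i) Put $Q_su(t,x)=\mathbf E\,u(X^t_s,Y^x_s)$. Products $f\varphi$ span a dense subspace, and $Q_s$ acts on each factor by its own semigroup. Hence $Q_s$ is a strongly continuous contraction semigroup on $C_\infty([a,b]\times\mathbb R^d)$.

By (F2), the products with $f\in Dom(\bar D)$ and $\varphi\in Dom(A)$ span a core, on which the generator is $-\bar D+A$. Each such product is a limit in graph norm of elements of $\mathcal D$. So the generator of $Q_s$ is $\mathcal L$.

The subspace $V=\{u:u(a,\cdot)=0\}$ is invariant, and by (3.3) the norm of $Q_s$ on $V$ decays exponentially. Thus $-\mathcal L$ is invertible on $V$, with inverse $\int_0^\infty Q_s\,ds$. Now $u$ is a solution if and only if $u-\phi\in V\cap Dom(\mathcal L)$ and $-\mathcal L(u-\phi)=g+A\phi$, and $g+A\phi\in V$. The unique solution is therefore
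$$u(t,x)=\phi(x)+\mathbf E\int_0^{\tau(t)}\big(g(X^t_s,Y^x_s)+A\phi(Y^x_s)\big)\,ds.$$
Since $\tau(t)$ is integrable and independent of $Y^x$, Dynkin's formula turns this into (1.3).

(ii) By dominated convergence, the set of triples satisfying (1.3) is closed under bounded pointwise limits. It therefore contains $\mathcal S$, which proves uniqueness.

Let $\mathcal H$ be the set of data $(\phi,g)$ for which the triple given by (1.3) lies in $\mathcal S$. This set is closed under bounded pointwise limits and contains all compatible data. If $\phi\in Dom(A)$ and $g\in C_\infty$, then
$$g_n=g-(1-n(t-a))_+\,\big(g(a,\cdot)+A\phi\big)$$
is compatible with $\phi$ and tends boundedly to $g$ on $(a,b]\times\mathbb R^d$. As $Dom(A)$ is dense, $\mathcal H$ contains all pairs of continuous functions with compact support. By the monotone class theorem it contains all bounded Borel pairs.

For the converse, let $\mu\neq0$ violate (U) and let $A=0$. Then $\int\mathcal Lu(t,x)\,\mu(dt)=0$ for all $x$ and all $u\in\mathcal D$, and hence for all $u\in Dom(\mathcal L)$. It follows that $\int g(t,x)\,\mu(dt)=0$ for every triple in $\mathcal S$. Choose a smooth $g$ for which this fails. $\square$

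### 4.2. Sharpness of the logarithmic modulus

The following two results are proved in Sections 6.3 and 6.4.

**Theorem 4.4.** Let $[a,b]=[0,1]$, $\beta_0\in(0,1)$ and $0<\varepsilon<1-\beta_0$. There are an order $\beta:[0,1]\to[\beta_0,\beta_0+\varepsilon]$ with $[\beta]\le500$ and a smooth function $g$ with $g(0)=0$ that have the following properties, all kernels being of the form (2.2).

(i) There are smooth orders $\beta_n^+$ and $\beta_n^-$, both converging uniformly to $\beta$, for which the solutions $u_n^\pm$ of $Du=g$, $u(0)=0$ satisfy
$$u_n^+(1)\ge1,\qquad u_n^-(1)\le-1\qquad\text{for all }n.$$

(ii) For the order $\beta$, the martingale problem for $(-D,\mathrm{Lip})$ has two solutions $X^\pm$ starting at $1$ with
$$\mathbf E\int_0^\infty g(X^+_s)\,ds\ge1,\qquad\mathbf E\int_0^\infty g(X^-_s)\,ds\le-1.$$

(iii) Condition (U) fails for the order $\beta$.

This kernel satisfies (H1a) of [9], and every part of (H0) except those involving $\partial_t\nu$. By (i), no change in the notion of solution can give a theory that is stable under uniform approximation of the order.

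**Proposition 4.5.** For every constant $\beta\in(0,1)$ there are an interval $[a,b]$ and a kernel satisfying (A0) for which (U) fails, although $\nu(t,dr)=c(t,r)r^{-1-\beta}dr$ on $(0,T]$ with $\beta/2\le c\le2\beta$ and $[\beta,c]<\infty$.

Proposition 4.5 concerns the solvability of (1.1). It makes no claim about the martingale problem.

### 4.3. Series representation

In [9], the series representation and the non-linear theory require the bound $\nu(t,r)\ge Cr^{-1-\beta}$. Estimate (3.3) makes this unnecessary. A bounded generator $A$ is given by a signed kernel, and so acts on bounded Borel functions with the same norm.

**Corollary 4.6.** Assume (A0) and (U), and let $A$ be bounded with $\|A\|<\Lambda$. Then the generalised solution of (1.1) is given by the uniformly convergent series
$$u=\sum_{n\ge0}(I^n1)\,A^n\phi+\sum_{n\ge0}(IA)^nIg.$$
In particular, this holds for every bounded $A$ if all the measures $\nu(t,\cdot)$ are infinite.

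**Proof.** For $u\in\mathcal D$ we have $u-u(a,\cdot)=I(Au-\mathcal Lu)$. Passing to limits gives $u=\phi+Ig+IAu$ for every triple in $\mathcal S$. Choose $\kappa$ with $\Phi(\kappa)>\|A\|$. By (3.3), $IA$ is a strict contraction for $\|\cdot\|_\kappa$, and the Neumann series gives the result. $\square$

## 5. Generalised fractional evolution equation: Non-linear case

As in [9], a bounded Borel function $u$ is a *generalised solution* of (1.2) if it is the generalised solution of (1.1) with $g=f(\cdot,\cdot,u)$.

**Theorem 5.1.** Assume (A0) and (U). Let $\phi$ be bounded and Borel. Let $f$ be Borel, with $f(\cdot,\cdot,0)$ bounded, and Lipschitz in its last variable with constant $L_f<\Lambda$. Then (1.2) has a unique generalised solution.

**Proof.** Let $\Psi u$ be the right-hand side of (1.3) with $g=f(\cdot,\cdot,u)$. By Theorem 4.3, the solutions are the fixed points of $\Psi$. By (3.3),
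$$\|\Psi u-\Psi v\|_\kappa\le L_f\,\Phi(\kappa)^{-1}\|u-v\|_\kappa.$$
For large $\kappa$ this makes $\Psi$ a strict contraction on the bounded Borel functions. $\square$

## 6. Appendix

### 6.1. Proof of Theorem 3.3 under (A1)

Let $C_1$ be the Lipschitz constant in (A1), and put $\lambda=C_1+1$. The function $\bar\nu_M=\min(\bar\nu,M)$ is the tail of a kernel of mass at most $M$. Let $D_M$ be the corresponding operator and put $P_M=M-D_M$. Then $P_Mf(t)=\int f(t-r)\,\pi_t(dr)$, where $\pi_t$ is a positive measure on $[0,\infty)$ with mass $M$ and tail $\bar\nu_M(t,\cdot)$. Hence
$$|P_Mf(t)-P_Mf(t')|\le\operatorname{Lip}f\,\Big(M|t-t'|+\int_0^T|\bar\nu_M(t,r)-\bar\nu_M(t',r)|\,dr\Big)\le(M+C_1)\operatorname{Lip}f\;|t-t'|.$$

For $g\in\mathrm{Lip}_a$, the series $u_M=\sum_{n\ge0}(\lambda+M)^{-n-1}P_M^ng$ therefore converges in $\mathrm{Lip}_a$. It satisfies $(\lambda+D_M)u_M=g$ and $\operatorname{Lip}u_M\le\operatorname{Lip}g$. By (2.1) and Dini's theorem,
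$$\|(\lambda+D)u_M-g\|\le\operatorname{Lip}g\,\sup_t\int_0^T(\bar\nu(t,r)-M)_+\,dr\longrightarrow0.$$
The constants also lie in the range of $\lambda+D$, so Proposition 3.2(iii) holds. $\square$

### 6.2. Proof of Theorem 3.3 under (A2)

In this subsection $C$ depends only on $\theta$. We write
$$\Delta_rv(t)=v(t)-v(t-r),\qquad S_hv(t)=\frac1h\int_{t-h}^tv(z)\,dz.$$

**Step 1. Reduction.** Dividing $\nu$ by $q$ does not affect the density of the range of $D$, so we may take $q=1$. Put $c=1$ for $r>r_0$, and let $\tilde D$ be the operator with kernel $c(t,r)r^{-1-\beta(t)}dr$ on all of $(0,\infty)$.

The difference $B=D-\tilde D$ involves only jumps larger than $r_0$, whose total mass is bounded in $t$. So $B$ extends to $C_a$, and its norm with respect to $\|\cdot\|_\kappa$ is bounded independently of $\kappa$.

Suppose that $\tilde D$ satisfies (U), with RL integral $\tilde I$. Its kernel has $\Lambda=\infty$, so by (3.3) the operator $1+B\tilde I$ is invertible on $C_a$. Since $D=(1+B\tilde I)\tilde D$ on $\mathrm{Lip}_a$, the range of $D$ is dense. We may therefore assume $D=\tilde D$.

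**Step 2. Frozen operators.** For $y\in[a,b]$ and a bounded Lipschitz function $v$ on $\mathbb R$, put $D_yv=\int_0^\infty\Delta_rv\;\nu(y,dr)$. Thus $Df(t)=D_tf(t)$.

**Lemma 6.1.** Let $L=\log(1/\epsilon)\ge2/\theta$. Let $F:\mathbb R\to\mathbb R$ vanish on $(-\infty,0]$ and satisfy
$$\|F\|\le2,\qquad\operatorname{Lip}F\le2/\epsilon,\qquad\Big|\int_0^tF(z)\,dz\Big|\le\sqrt\epsilon\ \text{ for all }t.\tag{6.1}$$
For each $x\in[a,b]$ there is a function $v$, vanishing on $(-\infty,0]$, such that
$$D_xv=F,\qquad\|v\|\le C\epsilon^{\beta(x)/2},\qquad\operatorname{Lip}v\le C\epsilon^{\beta(x)-1},$$
and
$$\|D_yv-D_{y'}v\|\le CL\,d(y,y')\qquad\text{whenever }d(x,y),\,d(x,y')\le1/L.\tag{6.2}$$

**Proof.** Write $\beta=\beta(x)$. Let $Z$ be the driftless subordinator with Lévy measure $\nu(x,\cdot)$, and put $P_sG(t)=\mathbf E\,G(t-Z_s)$.

The process $Z$ is the sum of a stable subordinator with Lévy density $\theta r^{-1-\beta}$ and an independent subordinator. At time $s$ the stable density is unimodal [16, Theorem 53.1], and Fourier inversion bounds it by $Cs^{-1/\beta}$. Its total variation is thus at most $Cs^{-1/\beta}$. Consequently
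$$\operatorname{Lip}P_sG\le Cs^{-1/\beta}\|G\|$$
for bounded $G$. Applying this to $F$ and to its primitive, we get
$$\|P_sF\|\le C\min(1,\sqrt\epsilon\,s^{-1/\beta}),\quad\|\Delta_rP_sF\|\le C\min(1,rs^{-1/\beta}),\quad\operatorname{Lip}P_sF\le C\min(\epsilon^{-1},s^{-1/\beta}).$$
Set $v=\int_0^\infty P_sF\,ds$. Integration in $s$ gives the stated bounds on $v$, together with
$$\|\Delta_rv\|\le C\min(r\epsilon^{\beta-1},\,r^\beta,\,1).\tag{6.3}$$
Letting $s\to\infty$ in $F-P_sF=D_x\int_0^sP_\sigma F\,d\sigma$ gives $D_xv=F$.

Next we bound the truncations $K_h=\int_h^\infty\Delta_rv\;\nu(x,dr)$. We have
$$K_h=S_hF-\int_0^h\Delta_rS_hv\;\nu(x,dr)+\int_h^\infty\Delta_r(v-S_hv)\;\nu(x,dr).$$
By (6.3), $\operatorname{Lip}S_hv\le Ch^{\beta-1}$ and $\|v-S_hv\|\le Ch^\beta$. Hence
$$\|K_h\|\le C\qquad\text{for all }h>0.\tag{6.4}$$

Let $|\sigma|\le1/L$. Then $|\sigma|\le\theta/2$, and $r^{-\sigma}\le e$ on $[\epsilon,1]$. By (6.3),
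$$\int_0^\infty\|\Delta_rv\|\,r^{-1-\beta-\sigma}dr\le CL,\qquad\int_0^\infty\|\Delta_rv\|\,|\log r|\,r^{-1-\beta-\sigma}dr\le CL^2.\tag{6.5}$$
The part of the second integral outside $[\epsilon,1]$ is at most $CL$. On $[\epsilon,1]$, the supremum and the total variation of $r^{-\sigma}\log(1/r)$ are at most $CL$. Integrating by parts there and using (6.4), we obtain the improved bound
$$\Big\|\int_0^\infty\Delta_rv\;r^{-\sigma}\log(1/r)\;\nu(x,dr)\Big\|\le CL.\tag{6.6}$$

Finally, write the density of $\nu(y,\cdot)-\nu(y',\cdot)$ as
$$\big(c(y,r)-c(y',r)\big)r^{-1-\beta(y)}+\Big(\big(c(y',r)-c(x,r)\big)+c(x,r)\Big)\,r^{-1-\beta}\int_{\beta(y')-\beta}^{\beta(y)-\beta}r^{-\sigma}\log(1/r)\,d\sigma.$$
The first term is controlled by the first bound in (6.5). The term with $c(y',r)-c(x,r)$ is controlled by the second bound in (6.5), since $d(x,y')\le1/L$. The term with $c(x,r)$ is controlled by (6.6). Each contributes at most $CL\,d(y,y')$. $\square$

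**Step 3. Approximate solutions.** Let $\delta\le1/5$ and suppose $[\beta,c]<\delta$. Consider a subinterval of $[a,b]$ of length $\rho$, translated to $J=[0,\rho]$. From now on $\rho$ is small in terms of $\theta$, $\delta$ and $\nu$. In particular,
$$d(t,t')\le\frac{\delta}{\log(1/|t-t'|)}\qquad\text{on }J,$$
and the extreme values $\beta_-\le\beta_+$ of $\beta$ on $J$ satisfy $\beta_+\le\frac32\beta_-$.

**Lemma 6.2.** Let $\epsilon\le\rho$, $L=\log(1/\epsilon)$, and let $F$ be as in Lemma 6.1. There is a Lipschitz function $f$, vanishing on $(-\infty,0]$, such that $E=Df-F$ satisfies, on $J$,
$$|E|\le C\delta,\qquad|E(t)-E(t')|\le\frac{C\delta L}{\log(1/|t-t'|)}.\tag{6.7}$$

**Proof.** Put $\eta=\epsilon^{1/4}$. For $0\le j\le\lceil\rho/\eta\rceil$ let $\chi_j(t)=(1-|t/\eta-j|)_+$ and $x_j=\min(j\eta,\rho)$. Let $v_j$ be given by Lemma 6.1 with $x=x_j$, and set $f=\sum_j\chi_jv_j$. Then $\operatorname{Lip}f\le C/\epsilon$. For $y,t\in J$,
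$$D_yf(t)=\sum_j\chi_j(t)\,D_yv_j(t)+R_y(t),\qquad R_y(t)=\int_0^\infty\sum_j\Delta_r\chi_j(t)\,v_j(t-r)\;\nu(y,dr).$$
We have $\sum_j|\Delta_r\chi_j|\le2\min(1,r/\eta)$ and $\|v_j\|\le C\epsilon^{\beta_-/2}$. Moreover $\epsilon^{\beta_-/2}\eta^{-\beta_+}\le\epsilon^{\theta/8}$. Hence, for $y,y'\in J$,
$$|R_y|\le C\epsilon^{\theta/8},\qquad|R_y-R_{y'}|\le C\epsilon^{\theta/8}L\,d(y,y').$$

If $\chi_j(t)\ne0$ and $y\in J$ satisfies $|y-t|\le\eta$, then $|y-x_j|\le2\eta\le\epsilon^{1/5}$. So $d(y,x_j)\le5\delta/L\le1/L$, and (6.2) applies. Since $\sum_j\chi_j=1$ on $J$ and $D_{x_j}v_j=F$, we get
$$|E|\le C\delta+C\epsilon^{\theta/8}\le C\delta.$$

Let $h=|t-t'|$. If $h>\epsilon^{2/\theta}$, the second bound in (6.7) follows from the first. If $h\le\epsilon^{2/\theta}$, then (6.2) and the bound on $R_y-R_{y'}$ give
$$|D_tf(t)-D_{t'}f(t)|\le CL\,d(t,t').$$
Also $|\Delta_rf(t)-\Delta_rf(t')|\le C\epsilon^{-1}\min(r,h)$, so that
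$$|D_{t'}f(t)-D_{t'}f(t')|+|F(t)-F(t')|\le C\epsilon^{-1}h^\theta\le Ch^{\theta/2}\le\frac{C\delta}{\log(1/h)}.$$
Adding these estimates proves (6.7). $\square$

**Step 4. Iteration over the scales.** Suppose that $\mu\ne0$ violates (U). Choose $J$ so that its right endpoint is the largest point of the support of $\mu$, and restrict $\mu$ to $(0,\rho]$. The restriction is non-zero. It satisfies $\mu[Df]=0$ for every Lipschitz $f$ vanishing on $(-\infty,0]$, because $Df$ vanishes there too.

Put $\epsilon_k=\rho^{2^{k-1}}$ for $k\ge0$. Let $\mathcal G_k$ consist of the functions $G$ on $(-\infty,\rho]$ that vanish on $(-\infty,0]$ and satisfy $\|G\|\le1$ and $\operatorname{Lip}G\le1/\epsilon_k$. Define
$$m_k=\sup_{G\in\mathcal G_k}|\mu[G]|,\qquad N=\sup_{k\ge0}2^{-k/2}m_k.$$
The sequence $m_k$ is non-decreasing and bounded by $|\mu|(J)$, so $N<\infty$. Since $\mathcal G_0\subset\sqrt\rho\,\mathcal G_1$, we have $m_0\le\sqrt{2\rho}\,N$.

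Let $k\ge1$ and $G\in\mathcal G_k$, extended by a constant to the right. Put $\epsilon=\epsilon_k$, so that $\sqrt\epsilon=\epsilon_{k-1}$. Then $S_{2\sqrt\epsilon}G\in\mathcal G_{k-1}$, and $F=G-S_{2\sqrt\epsilon}G$ satisfies (6.1). With $E$ from Lemma 6.2 we have $\mu[F]=-\mu[E]$.

The function $E$ vanishes on $(-\infty,0]$, and on $J$ we have the uniformly convergent expansion
$$E=S_{\epsilon_k}E+\sum_{j\ge k}(S_{\epsilon_{j+1}}-S_{\epsilon_j})E.$$
By (6.7), the modulus of continuity of $E$ at $\epsilon_j$ is at most $C\delta2^{k-j}$. So the first term lies in $C\delta\,\mathcal G_k$, and the $j$th term of the sum lies in $C\delta2^{k-j}\mathcal G_{j+1}$. It follows that
$$m_k\le m_{k-1}+C\delta\sum_{j\ge k}2^{k-j}m_{j+1},$$
and therefore
$$2^{-k/2}m_k\le(2^{-1/2}+C_*\delta)N\qquad(k\ge1),$$
where $C_*$ depends only on $\theta$.

Define $\delta(\theta)=\min\big(\frac15,\frac1{4C_*}\big)$ and take $\delta=\delta(\theta)$. Then $N\le\max(\sqrt{2\rho},\,2^{-1/2}+\frac14)\,N$, so $N=0$. Hence $\mu=0$ on $(0,\rho]$, a contradiction. $\square$

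### 6.3. Proof of Theorem 4.4

The order will be a lacunary series. The mechanism is that the process spends more time where it is slower. Changing the speed at one scale therefore changes the average speed at the next coarser scale. We arrange for this effect to persist through any number of scales.

**Step 1. The order.** Choose smooth $1$-periodic functions $w$, with $1\le w\le100$, and $\chi_0,\chi_1,\chi_2\ge0$, with sum $1$, such that:

- $w=1$ on $\operatorname{supp}\chi_0$ and $w=100$ on $\operatorname{supp}\chi_1$;
- the numbers $\pi_j=\int_0^1\chi_jw^{-50}\big/\int_0^1w^{-50}$ satisfy
$$0.9<\pi_0<0.95,\qquad0.09<\pi_1<0.095,\qquad\pi_2<10^{-5}.$$

To obtain them, divide the circle into two arcs with lengths in the ratio $10:100^{50}$. Take $w=1$ on the first arc and $w=100$ on the second, and let $\chi_0,\chi_1$ be their indicators. This gives $(\pi_0,\pi_1)=(10/11,1/11)$. Then smooth these functions in sufficiently small neighbourhoods of the two endpoints.

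Let $L_0$ be large. Put $L_k=50^kL_0$, $\epsilon_k=e^{-L_k}$, $w_k(t)=w(t/\epsilon_k)$, and
$$\beta(t)=\beta_0+\sum_{k\ge1}\frac{\log w_k(t)}{L_{k-1}},\qquad g(t)=t\,(w_1(t)-10).$$
Then $0\le\beta-\beta_0\le5/L_0$. We require $5/L_0\le\min(\varepsilon,\beta_0)$. Below, $C$ is independent of $L_0$, $n$, $k$ and the test function $F$.

Let $|t-t'|=h$ and $\ell=\log(1/h)$. The terms with $L_k\ge\ell/2$ contribute to $|\beta(t)-\beta(t')|$ at most
$$50\log100\cdot\frac{50}{49}\cdot\frac2\ell<\frac{480}\ell.$$
The other terms contribute at most $C\sqrt h$. Thus $[\beta]\le500$.

**Step 2. The approximations.** Fix a sign $\varsigma\in\{+,-\}$ and an integer $n\ge1$. Let $\Omega_k$ be the set of $t\in[0,1]$ such that $t/\epsilon_j\in\operatorname{supp}\chi_0\cup\operatorname{supp}\chi_1$ for all $1\le j\le k$. Split it into disjoint compact sets $\Omega_k^+$ and $\Omega_k^-$ according to the sign
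$$\varsigma\,(-1)^{\#\{1\le j\le k\,:\ t/\epsilon_j\in\operatorname{supp}\chi_1\}}.$$
In particular $\Omega_0^\varsigma=[0,1]$.

Put $\tilde w_k=w_k$ for $k\le n$. Choose a smooth function $\tilde w_{n+1}$ with values in $[1,100]$ that equals $100$ on $\Omega_n^+$ and $1$ on $\Omega_n^-$. Define
$$\beta_n^\varsigma=\tilde\beta=\beta_0+\sum_{k=1}^{n+1}\frac{\log\tilde w_k}{L_{k-1}}.$$
Then $0\le\tilde\beta-\beta_0\le5/L_0$ and $\|\tilde\beta-\beta\|\le5/L_n$.

The smooth order $\tilde\beta$ satisfies (A1). Let $\tilde D$ and $\tilde I$ be its operators, and let $U$ be the finite positive measure on $(0,1]$ with $U[G]=\tilde IG(1)$. Then
$$U[\tilde Df]=f(1),\qquad f\in\mathrm{Lip}_a.\tag{6.8}$$

Let $\mathcal F$ be the class of Lipschitz functions $F\ge0$ on $(-\infty,1]$ that vanish on $(-\infty,0]$. Put $N_k(F)=\|F\|+\epsilon_k\operatorname{Lip}F$.

**Step 3. An identity at each scale.** Fix $1\le k\le n$ and put $\beta_{<k}=\beta_0+\sum_{1\le j<k}\log w_j/L_{j-1}$. Then
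$$\epsilon_k^{\,\beta_{<k}-\tilde\beta}=w_k^{50}\,\tilde w_{k+1}\,\Xi_k,\qquad\text{where }1\le\Xi_k\le100^{1/49}<1.1.\tag{6.9}$$
For $F\in\mathcal F$ put $Z=U[F\tilde w_{k+1}\Xi_k]$, so that $U[F]\le Z$. We claim that, for $j=0,1,2$,
$$\Big|U\big[F\,\chi_j(\cdot/\epsilon_k)\,\tilde w_{k+1}\Xi_k\big]-\pi_jZ\Big|\le\frac C{L_0}Z+C\epsilon_k^{\beta_0/2}N_{k-1}(F).\tag{6.10}$$

The smooth periodic function $H=(\chi_j-\pi_j)w^{-50}$ has mean zero. Let $p$ be the real periodic function with mean zero and Fourier coefficients $(2\pi im)^{-\beta_0}\hat H(m)$, $m\ne0$. For a constant order $\gamma$, the first integral in (2.1), taken over functions on the whole line, multiplies $e^{i\xi t}$ by $(i\xi)^\gamma$. It therefore sends $p(\cdot/\epsilon_k)$ to
$$\epsilon_k^{-\gamma}\big(H(\cdot/\epsilon_k)+O(|\gamma-\beta_0|)\big),$$
with an error bound that is uniform in $t$.

Put $\Psi=F\,\epsilon_k^{\beta_{<k}}$ and $f=\Psi\,p(\cdot/\epsilon_k)\in\mathrm{Lip}_a$. The product rule for differences gives
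$$\tilde Df(t)=F(t)\,\epsilon_k^{\,\beta_{<k}(t)-\tilde\beta(t)}\big(H(t/\epsilon_k)+O(1/L_0)\big)+\int_0^\infty\Delta_r\Psi(t)\;p\Big(\frac{t-r}{\epsilon_k}\Big)\,\tilde\nu(t,dr),$$
where $\tilde\nu$ is the kernel of $\tilde D$. Since $\beta_{<k}\ge\beta_0$ and $\operatorname{Lip}\beta_{<k}\le C/\epsilon_{k-1}$, we have
$$|\Delta_r\Psi|\le C\epsilon_k^{\beta_0}N_{k-1}(F)\min(1,\,rL_k/\epsilon_{k-1}).$$
Now $\tilde\beta\le2\beta_0$ and $\epsilon_{k-1}=\epsilon_k^{1/50}$. So the last integral is at most
$$C\epsilon_k^{\beta_0}(L_k/\epsilon_{k-1})^{\tilde\beta(t)}N_{k-1}(F)\le C\epsilon_k^{\beta_0/2}N_{k-1}(F).$$
The same bound holds for $|f(1)|$. The mass of $U$ is at most $C$ by (3.3), and the factor in (6.9) is at most $C$. Inserting $f$ into (6.8) now proves (6.10).

From here on we take $L_0$ so large that $C/L_0\le10^{-5}$ in (6.10).

**Step 4. Downward induction.** We prove the following statement for $k=n,n-1,\dots,0$, with suitable numbers $e_k\ge0$. For $F\in\mathcal F$,
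$$\begin{aligned}U[F\tilde w_{k+1}]&\ge25\,U[F]-e_kN_k(F)&&\text{if $F$ vanishes off }\Omega_k^+,\\U[F\tilde w_{k+1}]&\le4\,U[F]+e_kN_k(F)&&\text{if $F$ vanishes off }\Omega_k^-.\end{aligned}\tag{6.11}$$
For $k=n$ it holds with $e_n=0$, by the choice of $\tilde w_{n+1}$.

Assume it for some $k\ge1$, and let $F\in\mathcal F$. Put
$$F_j=F\chi_j(\cdot/\epsilon_k),\qquad p_j=U[F_j],\qquad q_j=U[F_j\tilde w_{k+1}].$$
Note that $N_k(F_j)\le CN_{k-1}(F)$. Write $x\preceq y$ to mean $x\le y+C(e_k+\epsilon_k^{\beta_0/2})N_{k-1}(F)$. By (6.9) and (6.10),
$$0.8Z\preceq q_0\preceq Z,\qquad0.08Z\preceq q_1\preceq0.1Z,\qquad p_2\le q_2\preceq10^{-4}Z.$$

Suppose that $F$ vanishes off $\Omega_{k-1}^+$. Then $F_0$ vanishes off $\Omega_k^+$, and $F_1$ vanishes off $\Omega_k^-$. By (6.11), $25p_0\preceq q_0$ and $q_1\preceq4p_1$. Thus $p_0\preceq0.04Z$ and $0.02Z\preceq p_1$, and
$$U[F(w_k-25)]\ge-24p_0+75p_1-24p_2\succeq(-0.96+1.5-0.0024)Z\ge0.$$

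Suppose that $F$ vanishes off $\Omega_{k-1}^-$. Then the roles are exchanged, so $q_0\preceq4p_0$ and $25p_1\preceq q_1$. Thus $0.2Z\preceq p_0$ and $p_1\preceq0.004Z$, and
$$U[F(w_k-4)]\le-3p_0+96p_1+96p_2\preceq(-0.6+0.384+0.0096)Z\le0.$$

This proves (6.11) for $k-1$, with $e_{k-1}=C(e_k+\epsilon_k^{\beta_0/2})$. Consequently
$$e_0\le\sum_{k\ge1}C^k\exp(-50^kL_0\beta_0/2).$$
We fix $L_0$, independently of $n$ and $\varsigma$, so that this sum is at most $1$.

**Step 5. Conclusion.** Take $F(t)=t_+$, so that $N_0(F)\le2$. On $[0,1]$,
$$\tilde D(t^2)=\frac{2t^{2-\tilde\beta(t)}}{\Gamma(3-\tilde\beta(t))}\le2t,$$
and so (6.8) gives $U[F]\ge\frac12$. Apply (6.11) with $k=0$. If $\varsigma=+$, then $U[g]\ge15U[F]-2\ge1$. If $\varsigma=-$, then $U[g]\le-6U[F]+2\le-1$. Since $U[g]=u_n^\varsigma(1)$, this proves (i).

For $f\in\mathrm{Lip}$, formula (2.1) shows that $\tilde Df\to Df$ uniformly as $n\to\infty$. By (F3), for each sign a subsequence of the processes with orders $\beta_n^\pm$, started at $1$, converges to a solution $X^\pm$ of the martingale problem for $-D$. The tail bound in (3.3) is uniform in $n$, and $g(0)=0$. Hence the expectations in (3.2) converge, which proves (ii).

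Finally, let $U^\pm$ be weak-$*$ limit points in the dual of $C_a$ of the two sequences of measures $U$. By (6.8), $U^\pm[Df]=f(1)$ for all $f\in\mathrm{Lip}_a$. So $\mu=U^+-U^-$ annihilates the range of $D$, while $\mu[g]\ge2$. This proves (iii). $\square$

### 6.4. Proof of Proposition 4.5

We use the variable $y=b-t\in[0,T]$, with $T$ small. Write $\ell=\ell(y)=\log(1/y)$, and let $\vartheta$ denote the operator $y\,d/dy$. Constants may depend on $\beta$ but not on $T$. Put
$$M=\ell^{-2}\sin\ell,\qquad\sigma=\ell\,\vartheta M,\qquad\sigma(0)=0.$$
Then $|\vartheta^iM|\le C\ell^{-2}$ for $i\le3$, and $|\sigma|+|\vartheta\sigma|\le C/\ell$. In particular, $M'$ is integrable near $0$.

Fix a smooth function $\chi\ge0$ that equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$. For $0<s\le2T$ define
$$V(s)=\int_0^s(s-y)^{-\beta}M'(y)\,dy,\qquad W(s)=\int_0^s\chi(y/s)\,\sigma(y)M'(y)\,dy.$$
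The identity
$$V(s)=s^{-\beta}\Big(M(s)+\int_0^1\frac{(1-z)^{-\beta}-1}{z}\,(\vartheta M)(sz)\,dz\Big)$$
gives $|\vartheta^iV(s)|\le Cs^{-\beta}\ell(s)^{-2}$ for $i\le2$. Also
$$\sigma(y)M'(y)=y^{-1}\ell^{-3}\big(\cos\ell-2\ell^{-1}\sin\ell\big)^2.$$
Hence $W(s)\ge C^{-1}\ell(s)^{-2}$, and $|\vartheta^iW(s)|\le C\ell(s)^{-3}$ for $i=1,2$. It follows that $Q(y,s)=\chi(y/s)\,V(s)/W(s)$ satisfies
$$|\partial_y^i\partial_s^jQ(y,s)|\le Cs^{-\beta-i-j},\qquad i+j\le2.$$

For $0<r\le T$ define
$$K(y,r)=r^{-\beta}-\sigma(y)\,Q(y,y+r).$$
Then $-\partial_rK=c\,r^{-1-\beta}$, where $c=\beta+\sigma(y)\,r^{1+\beta}(\partial_sQ)(y,y+r)$. The bounds above give
$$|r^\beta K-1|+|c-\beta|+|y\,\partial_yc|\le C/\ell(y).\tag{6.12}$$
For small $T$ we therefore have $K>0$ and $\beta/2\le c\le2\beta$.

Let $\nu(b-y,\cdot)$ have density $c\,r^{-1-\beta}$ on $(0,T]$, together with an atom of mass $K(y,T)$ at $2T$. Its tail on $(0,T]$ is $K(y,\cdot)$, and (A0) holds by dominated convergence.

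Let $|y-y'|=h$. If $\min(y,y')\le\sqrt h$, the bound on $c-\beta$ in (6.12) gives $|c(y,r)-c(y',r)|\le C/\log(1/h)$. Otherwise the bound on $y\,\partial_yc$ gives $|c(y,r)-c(y',r)|\le C\sqrt h$. Thus $[\beta,c]<\infty$.

Finally, for $0<s<T$,
$$\int_0^sK(y,s-y)\,M'(y)\,dy=V(s)-\frac{V(s)}{W(s)}\,W(s)=0.$$
So the non-zero finite measure $\mu(dt)=M'(b-t)\,dt$ violates (U). $\square$
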